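\documentclass[12pt]{iopart}
\usepackage{times}
\usepackage{iopams}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pr}{|a_p\rangle\langle a_p|}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\cG}{{\cal G}}
\newcommand{\bh}{\beta^{\rm h}}
\newcommand{\Oco}{\Omega_{\rm co}}
\newcommand{\Obp}{\Omega_{\rm BP}}

\begin{document}

\title[The acoustic crossover in a glass with quasi-local modes]{The crossover to strong scattering of sound derived for a model glass with quasi-local modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The acoustic spectrum of a three-dimensional solid with randomly placed, strain-coupled local modes is derived with all orders of multiple scattering under control. Static interactions between the modes are taken to be included in their frequencies. Two-sided bounds, valid at any coupling, show that a Ioffe-Regel crossover at long wavelength must be due to hybridization and must be accompanied by a large excess of modes. If the coupling-weighted reduced density of states rises monotonically to the boson peak, then $\Oco>0.199\,\Obp$. For a given peak shape, $\Oco/\Obp$ lies in an interval that does not depend on the coupling. For soft modes with an $\omega^4$ density, the low-frequency Brillouin line is proved to be a Lorentzian whose half-width is the sum of a Rayleigh and a resonant term, both in $\Omega^4$. Static elasticity determines only the first.
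\end{abstract}

\pacs{63.50.-x, 78.35.+c, 61.43.Fs}

\section{Introduction}

Opinions still differ on what terminates the acoustic branches of glasses \cite{Sza25,Mah25}. In densified silica, Courtens \etal \cite{Cou03} found that the Brillouin half-width $\Gamma$ grows roughly as $q^4$ and reaches the Ioffe-Regel limit at a frequency $\Oco$ close to that of the boson peak (BP), $\Obp$. They considered three causes: Rayleigh scattering, hybridization with SiO$_4$ librations, and soft potentials. The measured exponent could not decide between them. A similar onset was later seen in other glasses \cite{Ruf06,Bal10}, and in simulations the transverse crossover follows the BP \cite{Shi08}.

Two lines of theory have developed. The first starts from fluctuating elastic constants. Its mean-field versions relate the damping to the excess density of states (DOS) and place $\Oco$ near $\Obp$ \cite{Sch07,DeG14,Con21}. Simulations suggest that static fluctuations of the moduli predict the low-frequency damping \cite{Kap21}, although defects also appear to contribute \cite{Fle24}. The second line starts from quasi-local modes, whose DOS grows as $\omega^4$ \cite{Buc92,Ler16}. The golden rule then gives $\Gamma\propto\Omega^4$ \cite{Buc92}, in good agreement with several experiments \cite{Ruf08}. Estimates of the interaction between the modes lead to $\Oco\sim\Obp$ \cite{Par01,Par07}. Full spectra are obtained from a resonant self-energy \cite{Sch11,Bag26}, in the spirit of Foldy's averaged $t$-matrix \cite{Fol45}.

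To our knowledge, the error of these resonant formulae has not been bounded. At the crossover the self-energy is not small. Far below it, the resonant modes scatter at the unitarity limit, so that the golden rule is not justified there either. Mathematical results on wave damping such as \cite{Erd00,Luk07,Due21} require weak disorder and cover neither case.

Here we solve both problems for a harmonic model that contains the three mechanisms together. Section 3 bounds the exact response from both sides and identifies the cause of the crossover. Section 4 derives limits on $\Oco/\Obp$. Section 5 gives the exact onset. The forms of the resonant and Rayleigh terms are known from the work just cited. What is new is their proof at finite coupling and concentration, the error bounds, and the restrictions that follow.

\section{Spectroscopy of the model glass}

The host is an isotropic continuum of unit density in a periodic cube of volume ${\cal V}$. Its displacement $u$ is expanded in normalized plane waves $e_{k\alpha}$, $0<k\le k_2$, with polarizations $\epsilon_{k\alpha}$. Its elastic operator $H_0$ has eigenvalues $c_\alpha^2k^2$. Sums over $\alpha$ include one longitudinal and two transverse branches.

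A local mode $p$ has a coordinate $\theta_p$, a center $x_p$, a frequency $\omega_p>0$ and a real symmetric coupling tensor $J_p$. The energy is
\begin{equation}\label{energy}
\fl \frac12\|\dot u\|^2+\frac12\sum_pI_p\dot\theta_p^2
+\frac12\Big\|H_0^{1/2}u-\sum_p\theta_pa_p\Big\|^2+\frac12\sum_p\omega_p^2\theta_p^2 ,
\end{equation}
where $I_p>0$ and
\[
\ip{e_{k\alpha}}{a_p}=-\rmi\,{\cal V}^{-1/2}f(k)\,\rme^{-\rmi k\cdot x_p}\;\hat k\cdot J_p\epsilon_{k\alpha}/c_\alpha .
\]
The form factor $0\le f\le1$ is smooth and radial. It equals 1 for $k\le k_1$ and vanishes for $k\ge k_2$. The inverse core size is $k_0=\int_0^\infty f^2\rmd k$.

Every configuration is stable. The third term of (\ref{energy}) contains the elastic energy, a bilinear coupling of $\theta_p$ to the local strain, and a direct coupling $\ip{a_p}{a_{p'}}$ between modes. The last compensates their static interaction through the host. For purely dilatational $J_p$ it decays faster than any power of the distance, and (\ref{energy}) is an ordinary solid with short-range forces. For shear couplings it decays as $r^{-3}$. It then expresses an assumption, namely that the static interaction is already accounted for in the frequencies $\omega_p$.

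Let $j_\alpha(J)$ be the mean of $(\hat k\cdot J\epsilon_{k\alpha})^2/c_\alpha^2$ over the orientations of $J$. Each mode drags along a displacement $H_0^{-1/2}a_p$, which falls off as $r^{-2}$ and has the mass
\begin{equation}\label{mass}
m_p=\frac{k_0}{2\pi^2}\sum_\alpha\frac{j_\alpha}{c_\alpha^2} .
\end{equation}
We normalize $\theta_p$ so that $I_p+m_p=1$. Thus $m_p<1$, and $J_p$ is bounded.

The modes form a Poisson process $\xi$ of intensity $\rmd\mu=\rmd x\,n(\rmd\omega\,\rmd J)$, with $n$ finite and rotation invariant. Their DOS per unit volume is $g(\omega)$, and we assume $\int g\,\omega^{-2}\rmd\omega<\infty$. The mean of $j_\alpha$ at frequency $\omega$ is $\Lambda_\alpha(\omega)$. For sound of frequency $\Omega$, modes with $\omega_p\gg\Omega$ are static soft spots, that is, Rayleigh scatterers. Modes with $\omega_p\simeq\Omega$ hybridize with it. The case $g\propto\omega^4$ is the harmonic part of the soft-potential model.

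Three elementary facts will be used. If $F$ is a rotation-invariant function of $(\omega,J)$, then $\int F\pr\,\rmd\mu$ is diagonal in plane waves, with entries $f^2\int Fj_\alpha\,\rmd n$. Parseval's identity gives
\begin{equation}\label{frame}
\int|\ip{a_p}{y}|^2\rmd x_p\le C\|y\|^2 .
\end{equation}
Finally, the disorder average $\E$ obeys Mecke's formula \cite{Las17},
\begin{equation}\label{mecke}
\E\sum_{p\in\xi}F(p,\xi\setminus p)=\int\E\,F(p,\xi)\,\rmd\mu .
\end{equation}
In particular, a sum $\sum_pF(p)$ has mean $\int F\rmd\mu$ and variance $\int|F|^2\rmd\mu$.

Fix $e=e_{q\alpha}$ with $q\le k_1$. Let $P(\rmd\omega)$ be the averaged distribution of its weight over the eigenmodes. For longitudinal waves the classical one-phonon $S(q,\omega)$ is proportional to $q^2P/\omega^2$. Write $z$ for the {\em squared} complex frequency and put $y=H_0^{1/2}u-\sum\theta_pa_p$. Under a force $e$ the equations of motion are $H_0^{1/2}y-zu=e$ and $(\omega_p^2-I_pz)\theta_p=\ip{a_p}{y}$. Hence $y=c_\alpha q\,\cG e$, where
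\begin{equation}\label{green}
\cG=\Big(H_0-z-\sum_pV_p\pr\Big)^{-1},\qquad V_p=\frac{z}{\omega_p^2-I_pz}.
\end{equation}
For $\im z>0$ we have $\im V_p>0$, so that $\im\cG\ge0$ and $\|\cG\|\le1/\im z$. We define the exact relative compliance $\beta(q,z)$ by $\bar G=\E\ip{e}{\cG e}=1/(c_\alpha^2q^2-z\beta)$. Then
\begin{equation}\label{chi}
\int\frac{P(\rmd\omega)}{\omega^2-z}=\frac{c_\alpha^2q^2\bar G-1}{z}=\frac{1}{c_\alpha^2q^2/\beta-z}.
\end{equation}

All operators are finite matrices. The limit ${\cal V}\to\infty$ is taken first, along any sequence for which the averaged spectra converge. The cube enters our estimates only through Riemann sums of bounded, almost everywhere continuous functions, and we write these directly as integrals.

\section{The mechanism of the crossover}

Pure hybridization means that the wave mixes with independent undamped oscillators and is never scattered into another wave. The corresponding compliance is
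\begin{equation}\label{hyb}
\bh_\alpha(z)=1+\int\frac{\Lambda_\alpha(\omega)g(\omega)}{\omega^2-z}\,\rmd\omega .
\end{equation}
Inserted in (\ref{chi}), it defines a spectrum $P^{\rm h}$ and the sound velocities $v_\alpha=c_\alpha/\bh_\alpha(0)^{1/2}$. What it omits is radiation by the modes. This is measured by their relative radiative width
\begin{equation}\label{gamma}
\gamma_p(\omega)=\frac{\omega}{4\pi}\sum_\alpha\frac{j_\alpha}{c_\alpha^2v_\alpha},\qquad
\varepsilon(\omega)=\sup_p\gamma_p(\omega)\le\frac{\pi\omega}{2k_0\min_\alpha v_\alpha}.
\end{equation}
The inequality follows from (\ref{mass}). Let $Z$ and $Z_0$ be the DOS per unit volume of the glass and of the bare host.

Our first result holds for any distribution $n$. {\em For $s>0$ and $\varepsilon=\varepsilon(\sqrt s)<1$,}
\begin{equation}\label{bounds}
\bh_\alpha(-s)-1\;\le\;\beta(q,-s)-1\;\le\;\frac{\bh_\alpha(-s)-1}{1-\varepsilon},
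\end{equation}
\begin{equation}\label{dos}
0\le\int\ln\Big(1+\frac{s}{\omega^2}\Big)(g+Z_0-Z)\,\rmd\omega\le\varepsilon s\int\frac{g}{\omega^2}\,\rmd\omega .
\end{equation}

We use complementary variational principles, as is done for composites and trapping rates \cite{Has63,Rub88}. Put $A=H_0+s$, $b_p=s/(\omega_p^2+I_ps)$ and $B=\int b_p\pr\,\rmd\mu$. Then
\begin{equation}\label{var}
\ip{e}{\cG e}=\max_Y\Big[2\re\ip{e}{Y}-\ip{Y}{AY}-\sum_pb_p|\ip{a_p}{Y}|^2\Big].
\end{equation}
Let $d_p^+=\ip{a_p}{A^{-1}a_p}$ and $d_p^-=\ip{a_p}{(A+B)^{-1}a_p}$, and define
\[
t_p^\pm=\frac{1}{1/b_p+d_p^\pm},\quad \Sigma_\pm=\int t_p^\pm\pr\,\rmd\mu,\quad y_\pm=(A+\Sigma_\pm)^{-1}e .
\]

For any numbers $X_p$, completing the squares bounds (\ref{var}) from above by
\[
\Big\|A^{-1/2}\Big(e-\sum_pX_pa_p\Big)\Big\|^2+\sum_p|X_p|^2/b_p .
\]
Choose $X_p=t_p^+\ip{a_p}{y_+}$. The mean of $e-\sum X_pa_p$ is $Ay_+$. Its variance and the last sum contribute together $\int|X_p|^2(d_p^++1/b_p)\rmd\mu=\ip{y_+}{\Sigma_+y_+}$. Therefore $\bar G\le\ip{e}{y_+}$.

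For the lower bound, insert $Y=y_--\sum_p\chi_p+\int\chi_p\rmd\mu$ in (\ref{var}), with $\chi_p=t_p^-\ip{a_p}{y_-}(A+B)^{-1}a_p$. By (\ref{mecke}), the two quadratic terms have the total mean
\[
\ip{y_-}{Ay_-}+\int\Big[\ip{\chi_p}{(A+B)\chi_p}+b_p|\ip{a_p}{y_--\chi_p}|^2\Big]\rmd\mu .
\]
The square bracket equals $t_p^-|\ip{a_p}{y_-}|^2$. Therefore $\bar G\ge\ip{e}{y_-}$.

The entries of $A+B$ are at most $c_\alpha^2(k^2+s/v_\alpha^2)$. Using $\int_0^\infty\kappa^2\rmd k/(k^2+\kappa^2)=\pi\kappa/2$ and $f\le1$, we find
\begin{equation}\label{dpm}
m_p-\varepsilon\le d_p^-\le d_p^+\le m_p .
\end{equation}
Since $t_p^\pm=s/[\omega_p^2+s(I_p+d_p^\pm)]$, both lie between $s/(\omega_p^2+s)$ and $(1-\varepsilon)^{-1}$ times that value. This proves (\ref{bounds}).

For (\ref{dos}), let $\varpi_l$ be the eigenfrequencies. Eliminating the $\theta_p$ from the secular determinant gives
\[
\prod_l(1+s/\varpi_l^2)=\frac{\det\cG^{-1}}{\det H_0}\,\prod_p\frac{\omega_p^2+I_ps}{\omega_p^2}.
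\]
Insert the modes one by one, at independent uniformly distributed times. Mode $p$ multiplies this product by $1+s(1-\delta_p)/\omega_p^2$. Here $\delta_p=m_p-\ip{a_p}{\cG a_p}$ lies in $[0,1]$, and $\cG$ contains only the earlier modes. The logarithm of the factor falls short of $\ln(1+s/\omega_p^2)$ by an amount between 0 and $s\delta_p/\omega_p^2$. Convexity of the matrix inverse gives $\E\cG\ge(A+B)^{-1}$, so $\E\delta_p\le\varepsilon$ by (\ref{dpm}). Summing with (\ref{mecke}) proves (\ref{dos}).

These bounds determine the spectrum at real frequencies. {\em Let $q\to0$ along any sequence of glasses with the same host and form factor, and with $\int g\,\omega^{-2}\rmd\omega$ bounded. Then $P-P^{\rm h}$ and $(Z-g)\,\rmd\omega/\omega^2$ tend to zero when integrated against any continuous function of $x=\omega/q$ with compact support in $(0,\infty)$.} An example is obtained by scaling the number of modes and all $\omega_p^2$ in proportion to $q^2$. This leaves $\bh$ a fixed function of $z/q^2$, so that the damping remains as strong as one wishes.

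To prove this, pass to a subsequence along which the measures converge on $0\le x\le\infty$. Their masses are bounded; for $Z/\omega^2$ this follows on dividing (\ref{dos}) by $s$ and letting $s\to0$. Now take $s=q^2\hat s$, so that $\varepsilon\to0$ by (\ref{gamma}). Equations (\ref{chi}) and (\ref{bounds}) show that the limits of $P$ and $P^{\rm h}$ have the same Stieltjes transform. Equation (\ref{dos}) shows that the limits of $Z/\omega^2$ and $(g+Z_0)/\omega^2$ give the same integral to $x^2\ln(1+\hat s/x^2)$. The derivative in $\hat s$ is again a Stieltjes transform, up to a constant from $x=\infty$, which is where the mass of $Z_0/\omega^2$ goes. Uniqueness of the transform completes the argument.

In a window of $x$ free of local modes, $\bh$ is real and the limiting spectrum consists of sharp lines. Thus Rayleigh scattering cannot produce a crossover at $q\ll k_0$ in this model, however the static softening is distributed, as long as that softening stays bounded.

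\section{The relation of the crossover to the boson peak}

We now examine the limiting spectrum (\ref{hyb}), taking $\Lambda_\alpha g/\omega^2$ to be H\"older continuous. At real $\omega$ the complex wave number is $k_\alpha=(\omega/c_\alpha)\,\bh_\alpha(\omega^2+\rmi0)^{1/2}$. We write $k_\alpha=q_\alpha+\rmi/2\ell_\alpha$, where $\ell_\alpha$ is the energy mean free path. Following \cite{Cou03}, $\Oco$ is the lowest frequency at which $\ell$ falls to half a wavelength, $q\ell=\pi$. There
\begin{equation}\label{ir}
\im\bh=\tau\re\bh,\qquad\tau=\frac{4\pi}{4\pi^2-1}=0.32658\ldots
\end{equation}

Since $\im\bh_\alpha=\pi\Lambda_\alpha g/2\omega$, we have $q_\alpha/\ell_\alpha=\im k_\alpha^2=\pi\omega\Lambda_\alpha g/2c_\alpha^2$. With (\ref{mass}) and $m_p<1$ this gives
\begin{equation}\label{excess}
g(\omega)\ge\frac{k_0}{\pi^3\omega}\sum_\alpha\frac{q_\alpha}{\ell_\alpha}.
\end{equation}
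Equality is approached as $I_p\to0$, and one then obtains a proportionality of the kind found in \cite{Sch07}. At the crossover of any one branch, $g$ is at least $2k_0/\pi^2q_{\rm co}$ times the Debye value $q_{\rm co}^3/2\pi^2\Oco$. A long-wavelength crossover therefore requires a large excess of modes.

Conversely, the height of the peak measures the error in (\ref{bounds}). If all modes have the same $j_\alpha$, these can be eliminated from (\ref{gamma}):
\begin{equation}\label{epsbp}
\varepsilon(\omega)=\frac1{g}\sum_\alpha\frac{\omega^2}{2\pi^2v_\alpha^3}\,\frac{(v_\alpha q_\alpha/\omega)^2}{q_\alpha\ell_\alpha}.
\end{equation}
Only observable quantities remain. If the branches cross over together and their dispersion is weak, then $\varepsilon(\Oco)\simeq Z_{\rm D}/\pi g$, where $Z_{\rm D}$ is the Debye DOS. For $g=3Z_{\rm D}$ this is about 0.1.

The position of the crossover is also restricted. {\em If $b=\Lambda_\alpha g/\omega^2$ does not decrease below $\Obp$, then for any coupling strength}
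\begin{equation}\label{pin}
\Oco>0.199\;\Obp .
\end{equation}
Indeed, let $x=\omega/\Obp<1$. In the principal-value integral for $\re\bh$, the modes above $\Obp$ contribute positively. Below $\Obp$ we have $[b(\omega')-b(\omega)]/(\omega'^2-\omega^2)\ge0$, so replacing $b(\omega')$ by $b(\omega)$ lowers the integral. It follows that
\[
\re\bh\ge1+b\,\Obp(1-x\,{\rm artanh}\,x),\qquad\im\bh=\frac\pi2\,b\,\Obp\,x .
\]
Condition (\ref{ir}) thus requires $\pi x/2>\tau(1-x\,{\rm artanh}\,x)$, or $x>0.1995\ldots$ This root is the best possible constant. It is approached when $b$ is large, flat up to $\Obp$, and drops abruptly there.

For a given shape the restriction is two-sided. Write $\bh=1+\lambda F(\omega)$, where $\lambda$ is the overall amplitude of $\Lambda_\alpha g$. Condition (\ref{ir}) becomes $\lambda h=\tau$, with $h=\im F-\tau\re F$ and $h(0)<0$. A crossover exists if and only if $\lambda\max h\ge\tau$. As $\lambda$ grows from that threshold to infinity, $\Oco$ moves only from the first absolute maximum of $h$ down to the point where $h$ first becomes positive. Consider for example $g\propto x^4/(1+x^2)^3$ with constant $\Lambda_\alpha$, where now $x=\omega/(\sqrt2\,\Obp)$. Integration by residues gives
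\[
F=\frac{1-3\rmi x}{(1-\rmi x)^3},\qquad h=\frac{8x^3-\tau(1+6x^2-3x^4)}{(1+x^2)^3}.
\]
The zero of $h$ is at $x=0.436$. Its maximum is at $4\arctan x=\pi+\arctan\tau$, or $x=1.172$. Whenever this glass has a crossover, therefore,
\begin{equation}\label{window}
0.61<\Oco/\Obp<1.66 .
\end{equation}
Stronger coupling cannot push $\Oco$ further down, because the modes that damp the wave also supply the compliance $\re\bh$ with which the damping is compared.

\section{The onset of scattering at low frequency}

Far below the peak the line is too narrow to be resolved by section 3, and Rayleigh scattering must be kept. We fix one glass and let $q\to0$. Let $n=g(\omega,J)\,\rmd\omega\,\rho(\rmd J)$, where $\rho$ is a probability distribution with $J$ bounded away from zero. For some $3<\nu\le4$ we assume, uniformly in $J$,
\[
\fl g(\omega,J)\le\frac{C\omega^\nu}{(1+\omega)^{\nu+2}},\qquad\lim_{\omega\to0}\frac{g(\omega,J)}{\omega^\nu}=g_0(J)\ge\frac1C .
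\]
We consider a branch with $\Lambda_\alpha(0)>0$, which always holds for longitudinal sound, and abbreviate $\beta_\alpha=\bh_\alpha(0)$.

{\em There is a frequency $\Omega(q)\sim v_\alpha q$ such that the distribution of $(\omega-\Omega)/\Gamma$ under $P$ converges weakly to the Lorentzian $1/[\pi(1+x^2)]$, where}
\begin{equation}\label{width}
\fl\Gamma=\frac{\pi\Lambda_\alpha(\Omega)g(\Omega)}{4\beta_\alpha}+A_{\rm R}\Omega^4,\qquad
A_{\rm R}=\frac1{8\pi}\sum_{\alpha'}\frac{1}{\beta_\alpha\beta_{\alpha'}v_{\alpha'}^3}\int\frac{j_\alpha j_{\alpha'}}{\omega^4}\,\rmd n .
\end{equation}
For $\nu=4$ both terms are of leading order. For $\nu<4$ only the first is.

The proof builds the wave from scattering paths that never visit a mode twice, and then shows that returns do not affect its mean. Expansions in orthogonal orders of the disorder were used for weak potentials in \cite{Due21}. The returns are controlled by averaging over the frequency of a single mode, an idea that goes back to Wegner \cite{Weg81}.

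{\em The reference medium.} Define
\[
S_\alpha(\Omega)=\int\frac{j_\alpha\,\rmd n}{\omega^2-\Omega^2-\rmi\Omega^2\gamma_p(\Omega)} .
\]
Here $\gamma_p(\Omega)$ is of exact order $\Omega$. Split the integral at $\omega=2\Omega$. The lower part is $\Or(\Omega^{\nu-1}|\ln\Omega|)$. Its imaginary part is the integral of a narrow resonance and equals $\pi\Lambda_\alpha g(\Omega)/2\Omega+o(\Omega^{\nu-1})$. Dominated convergence applies to the upper part, whose imaginary part is asymptotically $\Omega^2\int j_\alpha\gamma_p(\Omega)\,\omega^{-4}\rmd n$. Thus
\[
S_\alpha\to\beta_\alpha-1,\qquad\im S_\alpha=2\beta_\alpha\Gamma/\Omega+o(\Omega^{\nu-1}).
\]
By continuity we can choose $\Omega\sim v_\alpha q$ with $c_\alpha^2q^2=\Omega^2(1+\re S_\alpha)$. Fix $\zeta$ with $\im\zeta>0$, and put $z=\Omega^2+\zeta\Omega^{\nu+1}$ and $\eta=\im z$. Constants below may depend on $\zeta$ and on the glass, but not on $\Omega$ or on the order of scattering.

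Let $\Sigma$ be diagonal with entries $zf^2S_{\alpha'}$, and let $R=(H_0-z-\Sigma)^{-1}$. For small $\Omega$ we have $0\le\im\Sigma\le C\eta$ and
\begin{equation}\label{Rq}
\ip{e}{Re}=-\frac{1+o(1)}{\beta_\alpha(z-\Omega^2+2\rmi\Omega\Gamma)} .
\end{equation}
It suffices to show that
\begin{equation}\label{goal}
\bar G-\ip{e}{Re}=o(1/\eta).
\end{equation}
For then, by (\ref{chi}) and (\ref{Rq}), the Stieltjes transform of the distribution of $(\omega^2-\Omega^2)/\Omega^{\nu+1}$ tends to $-1/(\zeta+2\rmi\lim\Gamma/\Omega^\nu)$. This is the transform of the required Lorentzian.

{\em The propagator between modes.} Put $G_{pp'}=\ip{a_p}{Ra_{p'}}$. Let $\hat G(r)$ be the supremum of $|G_{pp'}|+|G_{p'p}|$ over the couplings at $x_p-x_{p'}=r$. On each branch, $f^2R$ differs by $\Or(\Omega^2)$ from $f^2/[c^2(k^2-\kappa^2)]$. Here $\kappa^2=z(1+S)/c^2$, so that $\kappa\sim\Omega/v$ and $\im\kappa\ge\Omega^\nu/C$.

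The Fourier transform of $f^2/(k^2-\kappa^2)$ is $\rme^{\rmi\kappa r}/4\pi r$ convolved with a rapidly decreasing function. It is bounded by $C/(1+r)$, and its squared $L^2$ norm is at most $C/\im\kappa$. The polarization factors are polynomials in $\hat k$. They act as products of Riesz transforms, which are bounded on $L^2$ and $L^4$ \cite{Ste70}. Hence $\int\hat G^2\le C\Omega^{-\nu}$ and
\begin{equation}\label{norms}
\int\hat G^4\le C,\qquad\int\hat G^3\le\Big(\int\hat G^2\int\hat G^4\Big)^{1/2}\le C\Omega^{-\nu/2}.
\end{equation}

From $\int_0^\infty\kappa^2\rmd k/(k^2-\kappa^2)=\rmi\pi\kappa/2$ we also obtain $G_{pp}=m_p+\rmi\gamma_p(\Omega)+o(\Omega)$. The $t$-matrix of one mode is therefore
\[
t_p=\frac{V_p}{1-V_pG_{pp}}=\frac{z}{\omega_p^2-\Omega^2-\rmi\Omega^2\gamma_p+o(\Omega^3)} .
\]
It obeys $|t_p|\le C/\Omega$, and $|t_p|\le C\Omega^2/\omega_p^2$ above $2\Omega$. The same splitting as before gives, uniformly in $J$,
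\begin{equation}\label{t2}
\Omega^\nu/C\le\int|t_p|^2g(\omega,J)\,\rmd\omega\le C\Omega^\nu .
\end{equation}
Dropping the $o(\Omega^3)$ changes $t_p$ by $o(\Omega)|t_p|^2$. With (\ref{frame}), this shows that $\Sigma'=\int t_p\pr\,\rmd\mu$ satisfies
\begin{equation}\label{sc}
\|\Sigma'-\Sigma\|=o(\eta).
\end{equation}

{\em The scattered waves.} Starting from $\Phi_0=Re$, define symmetric vector-valued kernels by
\[
\fl\Phi_l(p_1,\ldots,p_l)=\sum_{i=1}^ls_i\,Ra_{p_i},\qquad s_i=t_{p_i}\ip{a_{p_i}}{\Phi_{l-1}(\mbox{all arguments but }p_i)} .
\]
Let $\psi_l={\cal I}_l(\Phi_l)/l!$, where ${\cal I}_l$ is the multiple Wiener-It\^o integral of the Poisson process. We need the following standard properties \cite{Las17}. Different orders are orthogonal. For symmetric $\Phi$, $\E\|{\cal I}_l(\Phi)\|^2=l!\int\|\Phi\|^2\rmd\mu^l$, and adding a point $p$ increases ${\cal I}_l(\Phi)$ by $l\,{\cal I}_{l-1}(\Phi(p,\cdot))$. Lastly, ${\cal I}_{l+1}$ is obtained from ${\cal I}_l$ by summing the extra argument over $p\in\xi$, with $p$ removed from the configuration, and subtracting the $\mu$-integral. Here this reads
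\begin{equation}\label{rec}
R^{-1}\psi_{l+1}=\sum_{p\in\xi}t_pa_p\ip{a_p}{\psi_l(\xi\setminus p)}-\Sigma'\psi_l .
\end{equation}

Put $\Theta=\eta+\im\Sigma$ and $U_l=\E\ip{\psi_l}{\Theta\psi_l}$, so that $\E\|\psi_l\|^2\le U_l/\eta$. One inequality controls both interference and returns. For $d=1,2$ and $l\ge1$,
\begin{eqnarray}
\fl W_l(d)\equiv\frac1{(l-1)!}\int\hat G(x_0-x_1)^d\,|t_{p_0}|^2\,|\ip{a_{p_0}}{\Phi_l(p_1,\ldots,p_l)}|^2\rmd\mu^{l+1}\nonumber\\
\le Cl^2\,\Omega^{2\nu}\,\frac{U_{l-1}}{\eta}\int\hat G^{d+2}.\label{key}
\end{eqnarray}
To see this, use $|\ip{a_{p_0}}{\Phi_l}|^2\le l\sum_i\hat G(x_0-x_i)^2|s_i|^2$ and integrate over $p_0$ first. By (\ref{t2}) and H\"older's inequality this gives a factor of at most $C\Omega^\nu\int\hat G^{d+2}$, whatever $x_1$ and $x_i$ are. Each of the $l$ remaining integrals, $\int|s_i|^2\rmd\mu^l/(l-1)!$, is at most $C\Omega^\nu\E\|\psi_{l-1}\|^2$ by (\ref{frame}) and (\ref{t2}).

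The identity $R^*\Theta R=\im R$ gives
\[
U_{l+1}=\frac1{(l+1)!}\int\sum_{i,i'}\bar s_is_{i'}\ip{a_{p_i}}{(\im R)a_{p_{i'}}}\,\rmd\mu^{l+1}.
\]
Since $\im(1/V_p)\le0$, we have $|t_p|^2\im G_{pp}\le\im t_p$. The terms $i=i'$ therefore sum to at most $\E\ip{\psi_l}{(\im\Sigma')\psi_l}$. By (\ref{sc}) and $\Theta\le C\eta$, we have $\im\Sigma'\le\Theta-\eta/2\le\sigma\Theta$ for a constant $\sigma<1$. In the terms $i\ne i'$ the matrix element is at most $\hat G(x_i-x_{i'})$, and $2|s_is_{i'}|\le|s_i|^2+|s_{i'}|^2$. They sum to at most $W_l(1)$. With (\ref{norms}),
\[
U_{l+1}\le\sigma U_l+Cl^2\,\Omega^{\nu/2-1}U_{l-1},\qquad U_0\le1/\eta ,
\]
where the last term is absent for $l=0$. Let $N$ be the integer part of $\ln^2\Omega$ and $\sigma_1=(1+\sigma)/2$. As $N^2\Omega^{\nu/2-1}\to0$, induction yields $U_l\le\sigma_1^l/\eta$, and so
\begin{equation}\label{decay}
\E\|\psi_l\|^2\le\sigma_1^l/\eta^2\qquad(l\le N).
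\end{equation}

{\em The returns.} Let $\Psi=\sum_{l\le N}\psi_l$ and $\Psi'=\Psi-\psi_N$. Add a mode $p$ to $\xi$, and separate in each kernel the term in which $p$ scatters last. This gives
\[
\ip{a_p}{\Psi(\xi\cup p)}=\ip{a_p}{\Psi(\xi)}+G_{pp}t_p\ip{a_p}{\Psi'(\xi)}+\phi_p(\xi).
\]
The field $\phi_p$ has come back to $p$ from other modes. Explicitly,
\[
\phi_p=\sum_{l=1}^{N-1}\frac1{l!}\,{\cal I}_l\Big(\sum_{i=1}^lG_{pp_i}s_i\Big),
\]
where the $s_i$ are those of $\Phi_{l+1}(p,p_1,\ldots,p_l)$. Orthogonality and Schwarz's inequality, followed by (\ref{key}) and (\ref{norms}), give
\[
\int\E|\phi_p|^2\rmd\mu\le\sum_{l=1}^{N-1}l\,W_l(2)\le C\Omega^{2\nu}/\eta^2 .
\]
Every path in $\phi_p$ contains $t_p$ exactly once, and $\omega_p$ appears nowhere else. Hence $\phi_p=t_p\tilde\phi(x_p,J_p)$, and the lower bound in (\ref{t2}) implies
\begin{equation}\label{loop}
\int\E|\tilde\phi|^2\,\rmd x\,\rho(\rmd J)\le C\Omega^\nu/\eta^2 .
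\end{equation}

Using (\ref{rec}) and $V_p(1+G_{pp}t_p)=t_p$, we find
\[
\fl\cG^{-1}\Psi=e+(\Sigma-\Sigma')\Psi'+\Sigma\psi_N-\sum_{p\in\xi}V_pa_p\big[\ip{a_p}{\psi_N}+\phi_p\big](\xi\setminus p).
\]
Apply $\cG$, project on $e$, and average with (\ref{mecke}). We have $\E\Psi=Re$. The rank-one formula gives $V_p\,\cG(\xi\cup p)a_p=T_p\,\cG(\xi)a_p$, where
\[
T_p=\frac{z}{\omega_p^2-w},\qquad w=z\,[I_p+\ip{a_p}{\cG(\xi)a_p}] .
\]
The result is the exact identity
\begin{eqnarray}
\fl\ip{e}{Re}-\bar G=\E\ip{e}{\cG[(\Sigma-\Sigma')\Psi'+\Sigma\psi_N]}\nonumber\\
-\int\E\Big\{\ip{e}{\cG a_p}\,T_p\,\big[\ip{a_p}{\psi_N}+t_p\tilde\phi\,\big]\Big\}\rmd\mu .\label{exact}
\end{eqnarray}
The term in $\Sigma-\Sigma'$ is $o(1/\eta)$, by (\ref{sc}), (\ref{decay}) and $\|\cG\|\le1/\eta$. Since $\im\cG\ge0$, we have $-\im(1/T_p)\ge\omega_p^2\eta/|z|^2$, and hence $\int|T_p|g\,\rmd\omega\le C/\eta$. With (\ref{frame}), the two terms in $\psi_N$ are then at most $C\sigma_1^{N/2}/\eta^3$. This vanishes faster than any power of $\Omega$.

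In the remaining term, $w$ is unknown but does not depend on $\omega_p$. The bound just used says that $|\omega_p^2-w|\ge\omega_p^2\eta/|z|$, which cuts off the logarithmic singularity in the integral of $|T_p|$. Over any octave of $\omega_p$, and for any $w$ that can occur,
\[
\int|T_p|\,\rmd(\omega_p^2)\le C\Omega^2|\ln\Omega| .
\]
The factor $|t_p|g/\omega$ is at most $C\omega^{\nu-1}/\Omega$ below $2\Omega$, and at most $C\Omega^2\omega^{\nu-3}/(1+\omega)^{\nu+2}$ above. Its maxima over all octaves sum to $\Or(\Omega^{\nu-2})$. Therefore, in every configuration,
\[
\int|T_pt_p|\,g(\omega,J)\,\rmd\omega\le C\Omega^\nu|\ln\Omega| .
\]
By (\ref{frame}), $\int|\ip{e}{\cG a_p}|^2\rmd x_p\le C/\eta^2$. Schwarz's inequality and (\ref{loop}) now bound the last term of (\ref{exact}) by
\[
C\,\Omega^{3\nu/2}|\ln\Omega|/\eta^2\le C'\,\Omega^{\nu/2-1}|\ln\Omega|/\eta=o(1/\eta).
\]
This establishes (\ref{goal}) and completes the proof of (\ref{width}).

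For $\nu=4$, write $g\sim g_0\omega^4$. Then $\Gamma\sim(A_{\rm res}+A_{\rm R})\Omega^4$, with $A_{\rm res}=\pi\Lambda_\alpha(0)g_0/4\beta_\alpha$. The two terms have the same exponent but can be told apart. The integral in $A_{\rm R}$ is ${\cal V}$ times the direction-averaged variance of the long-wave matrix elements of the static compliance, $1+\sum_p\pr/\omega_p^2$. It is thus a static quantity of the kind studied in \cite{Kap21}. Now increase the inertias until $I_p+m_p=M$, leaving the potential energy unchanged. Restoring our normalization divides $\omega_p$ and $J_p$ by $\sqrt M$, so that
\begin{equation}\label{iso}
v_\alpha\to v_\alpha,\qquad A_{\rm R}\to A_{\rm R},\qquad A_{\rm res}\to M^{3/2}A_{\rm res}.
\end{equation}
Two such glasses have the same static response, sample by sample, while their damping differs by an arbitrary factor. The correlation observed in \cite{Kap21} can therefore not be a general identity when $\omega^4$ modes are present. In this model the static variance gives a lower bound.

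If all modes have the same $j_\alpha$, equation (\ref{width}) also gives
\begin{equation}\label{ratio}
\frac{A_{\rm R}}{A_{\rm res}}=\frac2\pi\,\varepsilon(\Omega_1),\qquad\Omega_1=\int\frac{g(\omega)}{g_0\omega^4}\,\rmd\omega .
\end{equation}
For the shape used in (\ref{window}), the ratio is $(3\sqrt2/8)\,\varepsilon(\Obp)$. With $\varepsilon\simeq0.1$, as in the example following (\ref{epsbp}), Rayleigh scattering by the BP modes supplies about 5\% of the width.

\section{Conclusions}

Our main conclusion is that the question left open in \cite{Cou03} has a definite answer for the glass (\ref{energy}). A crossover at wavelengths large compared to the cores of the modes is caused by hybridization. At imaginary frequencies, all other processes together change the mode compliance by a fraction of at most $\varepsilon/(1-\varepsilon)$. For equal couplings, $\varepsilon$ follows from the measured DOS and damping.

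A second conclusion is that the proximity of $\Oco$ and $\Obp$ needs no tuning of the coupling. Below a threshold there is no crossover. Above it, $\Oco$ is confined by the shape of the peak, as in (\ref{pin}) and (\ref{window}).

A third conclusion is that the Rayleigh and soft-mode widths add exactly at the onset, and that only the latter depends on the inertia of the modes. This suggests comparing $^{28}$Si$^{17}$O$_2$ with $^{30}$Si$^{16}$O$_2$, which have practically the same density and forces. If the inertia of the librations is carried by oxygen, (\ref{iso}) predicts that $A_{\rm res}$ is larger in the first by up to 9.5\%, with no change in $A_{\rm R}$.

These are results for a model, and no new data are presented. The statements on the crossover at real frequencies are exact in the limit $q_{\rm co}/k_0\to0$, which a real glass only approximates. Anharmonicity and correlations between the modes are not included, nor is the thermal conductivity calculated. The main step still needed for a quantitative application to densified silica is to treat explicitly the static $r^{-3}$ interaction of shear-coupled modes, which may itself shape $g(\omega)$ \cite{Par01,Par07}.

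\end{document}
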